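\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gradv}{\nabla_v}
\newcommand{\gradx}{\nabla_x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wangle}[1]{\lfloor #1\rceil}
\newcommand{\mass}{\big({\textstyle\int}f_0\big)}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\# #1.}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\let\eps\varepsilon

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
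\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hypothesis}{Hypothesis}

\title[Kinetic Fokker-Planck equations with weak friction]{A short proof of convergence to the steady state for kinetic Fokker-Planck equations with weak friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorems of Bouin and Ziviani on kinetic Fokker-Planck equations with a superlinear potential and a local equilibrium with stretched exponential or polynomial tails. The full ranges of parameters, the weights and the rates are all recovered. A single bounded correction of the energy provides every Lyapunov function, an explicit formula for the fundamental solution replaces the Harnack inequality, and the sub-geometric Harris theorem is proved by an induction on pairs of Dirac masses.
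\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the large time behaviour of the kinetic Fokker-Planck equation
\begin{equation}\label{L}
\partial_t f=\cL f:=-v\cdot\gradx f+\gradx V\cdot\gradv f+\gradv\cdot\Big(\M\gradv\Big(\frac f\M\Big)\Big),
\end{equation}
where $z=(x,v)\in\R^{2d}$ and the initial datum $f_0$ is integrable. With the notation $\wangle{\cdot}=\sqrt{1+\abs{\cdot}^2}$, the confining potential is
\begin{equation}\label{eq:V}
V(x)=\frac{\wangle{x}^\alpha}{\alpha},\qquad\alpha>1,
\end{equation}
and the local equilibrium $\M$ is a probability density of one of the two types
\begin{align}
\M(v)&\propto e^{-\wangle{v}^\beta/\beta},\qquad\beta>0,\label{eq:Mexp}\\
\M(v)&\propto\wangle{v}^{-d-\gamma},\qquad\gamma>0.\label{eq:Mpoly}
\end{align}
We treat both at once by writing the friction force as
\[
b(v):=\frac{\gradv\M}{\M}=-q(v)\frac{v}{\wangle{v}^2},\qquad
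q(v)=\begin{cases}\wangle{v}^\beta&\text{in case \eqref{eq:Mexp}},\\ d+\gamma&\text{in case \eqref{eq:Mpoly}}.\end{cases}
\]
Note that $q\ge1$ and $\abs b\le q$. The dual operator is $\cL^*=\sfT+\Delta_v+b\cdot\gradv$, with $\sfT=v\cdot\gradx-\gradx V\cdot\gradv$, and the energy $E=\frac12\abs v^2+V(x)$ satisfies
\begin{equation}\label{eq:LE}
\sfT E=0,\qquad \cL^*E=d-q+q\wangle{v}^{-2}\le d.
\end{equation}
For $\beta=2$ the function $e^{-E}$ is stationary, and relaxation towards it is a central example of hypocoercivity \cite{HN,Vil,DMS}. For the other local equilibria no formula for a steady state is known, and its existence is part of the problem.

The operator $\cL^*$ generates the diffusion $Z^z=(X,U)$ defined by
\[
\mathrm dX=U\dd t,\qquad \mathrm dU=\big(b(U)-\gradx V(X)\big)\dd t+\sqrt2\dd W,\qquad Z^z_0=z,
\]
where $W$ is a standard Brownian motion. The coefficients are smooth, and the bound $\cL^*E\le d$ excludes explosion. The semigroup $S(t)$ of \eqref{L} is the Markov semigroup on finite signed measures for which $S(t)\delta_z$ is the law of $Z^z_t$. The solution of \eqref{L} is $f(t)=S(t)f_0$. A steady state is a fixed point of the semigroup, and it is normalised if it has mass one.\footnote{Defining steady states by the equation $\cL G=0$ changes nothing. By Echeverr\'ia's theorem \cite[Chapter 4, Theorem 9.17]{EK}, a probability measure $G$ such that $\int\cL^*\varphi\dd G=0$ for all $\varphi\in C_c^\infty$ is invariant for the diffusion. The converse is It\^o's formula.} We write $\norm f_{\sfL^1(m)}=\int\abs fm$ for a weight $m$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $t$, $z$ and the initial datum, and $\asymp$ means that it holds in both directions.

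Our purpose is to give a simple proof of the following two theorems of Bouin and Ziviani \cite{BZ}.

\begin{thm}\label{thm:EXP}
Assume \eqref{eq:V} and \eqref{eq:Mexp}. Let $\theta_*=\min(1,\frac\beta2)$ and $\delta\in(0,1)$.
\begin{enumerate}
\item Equation \eqref{L} has exactly one normalised steady state $G$. It is a positive function and belongs to $\sfL^1(e^{\delta E^{\theta_*}})$.
\item For each $\theta\in(0,\theta_*]$ there is $\lambda>0$ such that, for all $f_0\in\sfL^1(e^{\delta E^\theta})$ and $t\ge0$,
\[
\norm[\big]{f(t)-\mass G}_{\sfL^1}\lesssim e^{-\lambda t^\theta}\,\norm[\big]{f_0-\mass G}_{\sfL^1(e^{\delta E^\theta})}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:POLY}
Assume \eqref{eq:V} and \eqref{eq:Mpoly}.
\begin{enumerate}
\item Equation \eqref{L} has exactly one normalised steady state $G$. It is a positive function and belongs to $\sfL^1(E^s)$ for all $s\in(0,\frac\gamma2)$.
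\item For each $k\in(1,1+\frac\gamma2)$, all $f_0\in\sfL^1(E^k)$ and $t\ge0$,
\begin{equation}\label{eq:polyrate}
\norm[\big]{f(t)-\mass G}_{\sfL^1}\lesssim\frac1{(1+t)^k}\,\norm[\big]{f_0-\mass G}_{\sfL^1(E^k)}.
\end{equation}
\end{enumerate}
\end{thm}

The companion statement of \cite{BZ} comes out of the same proof.

\begin{prop}\label{prop:side}
Assume \eqref{eq:V} and \eqref{eq:Mexp}. Then \eqref{eq:polyrate} holds for every $k>1$.
\end{prop}

In \cite{BZ}, Theorem~\ref{thm:EXP} is stated for sufficiently small $\delta$. The range $\delta<1$ found here cannot be enlarged in general, as the case $\beta=2$ shows. In Theorem~\ref{thm:POLY}, the right-hand side of \eqref{eq:polyrate} is read as $+\infty$ if $\int f_0\neq0$ and $G\notin\sfL^1(E^k)$.

The case $\beta\ge2$ goes back to Cao \cite{Cao}, who obtained positivity from hypoelliptic regularisation and applied the geometric Harris theorem. Stronger than linear friction is also studied by Mian and Nguyen \cite{MN}, and a variant of \eqref{L} with an explicit steady state is treated in \cite{BDZ}. For weak friction, the only earlier proof we know is that of \cite{BZ}. We keep its plan, which is to verify a Lyapunov condition and a positivity condition and then apply a Harris theorem, and we simplify each of the three parts.

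The Lyapunov functions of \cite{BZ} are built on $E^\ell+\eps\wangle x^A\wangle v^{-B}x\cdot v$. The four parameters are tuned separately for \eqref{eq:Mexp} and \eqref{eq:Mpoly}, and the error terms are absorbed by comparing exponents. We retain the idea of damping the classical term $x\cdot v$ by a power of $\wangle v$, but we use
\begin{equation}\label{eq:h}
h(x,v)=\frac{x\cdot v}{\wangle v\,E}.
\end{equation}
The factor $1/E$ commutes with transport and makes $h$ vanish at infinity. We may therefore add a \emph{large} multiple of $h$ to the energy, and all error terms simply tend to zero. One computation then covers every local equilibrium and every weight.

Positivity is deduced in \cite{BZ} from the De Giorgi-type Harnack inequality of \cite{GM} and the chaining argument of \cite{LRR}. We use instead that the whole force is a gradient in $v$, a structure also present in \cite{Cao}. This makes the Girsanov density a continuous function of the path, and the fundamental solution becomes a visibly positive average over a Gaussian bridge. The technique is classical: see \cite{Rog} for elliptic diffusions, \cite{Wu} for Girsanov's formula in damped Hamiltonian systems, and \cite[Lemma 3.18]{FHGP} for a bridge argument with linear friction.

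Finally, the sub-geometric Harris theorem is quoted in \cite{BZ} from Ca\~nizo and Mischler \cite{CM}. Its usual proofs rely on moments of return or coupling times \cite{DFG,DoMS}, or on interpolation between weights \cite{CM}. We prove the version we need in about a page. The modified norm and the reduction to two points come from Hairer and Mattingly \cite{HM}, and the one-step inequality \eqref{eq:onestep} is a form of the basic estimate of \cite[Section 4]{CM}. We have not seen elsewhere the induction that turns this inequality into the rate. As a result, the only outside tools in our proofs are the textbook facts of stochastic calculus: well-posedness for Lipschitz coefficients, It\^o's formula, and Girsanov's theorem for a bounded drift \cite{KS}.

Section~\ref{sec:Lyap} contains the Lyapunov condition and Section~\ref{sec:pos} the positivity condition. They are combined in Section~\ref{sec:proofs}. The Harris theorem is stated and proved in Appendix~\ref{sec:Harris}.

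\section{Weak Lyapunov functions}\label{sec:Lyap}

We call \emph{profile} a smooth function $\Phi\colon(0,\infty)\to(0,\infty)$ such that $\Phi(1)\ge1$, $\Phi'>0$, $\Phi'(s)\to\infty$ as $s\to\infty$, and $\rho:=\Phi'/\Phi$ is non-increasing. The last property gives
\begin{equation}\label{eq:ratio}
e^{a\rho(s+a)}\le\frac{\Phi(s+a)}{\Phi(s)}\le e^{a\rho(s)}\qquad\text{for }s>0,\ a\ge0.
\end{equation}
A profile is \emph{admissible} if there is a continuous function $\sigma\colon\R^d\to[0,\infty)$ such that
\begin{equation}\label{eq:adm}
\wangle v^2\,\frac{\Phi''(s)}{\Phi'(s)}\le\sigma(v)\quad\text{for } s\ge\frac{\wangle v^2}2,
\qquad\text{and}\qquad
\limsup_{\abs v\to\infty}\frac{d+\sigma(v)}{q(v)}<1.
\end{equation}
This condition says that friction beats diffusion in $\cL^*\Phi(E)$ at large velocities. The role of the corrector $h$ is to deal with bounded velocities.

\subsection{Preliminaries}
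In this section, $o(1)$ stands for a function of $z$ alone which tends to $0$ as $\abs z\to\infty$, or equivalently as $E\to\infty$.

\begin{lemma}\label{lem:h}
The function \eqref{eq:h} satisfies
\[
\abs h+\abs{\gradv h}+\abs{\Delta_vh}=o(1),\qquad \sfT h\le-\wangle v^{-3}+o(1).
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:h}}]
The map $v/\wangle v$ is bounded together with its first two derivatives. Since $\abs v^2\le2E$ and $E\ge1/\alpha$, the function $1/E$ and its first two derivatives in $v$ are $O(1/E)$. Hence $h$, $\gradv h$ and $\Delta_vh$ are $O(\abs x/E)=O(E^{1/\alpha-1})$, which is $o(1)$ because $\alpha>1$.

Next, $\sfT E=0$ and the Cauchy-Schwarz inequality give
\[
E\,\sfT h=\frac{\abs v^2}{\wangle v}-\wangle x^{\alpha-2}\,\frac{\abs x^2\wangle v^2-(x\cdot v)^2}{\wangle v^3}\le\wangle v-\frac{x\cdot\gradx V}{\wangle v^3}.
\]
By convexity, $x\cdot\gradx V\ge V(x)-V(0)\ge E-\wangle v^2$. Therefore $\sfT h\le-\wangle v^{-3}+2\wangle v/E$, and the last term is $O(E^{-1/2})$.
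\end{proof}

\subsection{The Lyapunov condition}

\begin{prop}\label{prop:Lyap}
Let $\Phi$ be an admissible profile. There are $\Lambda,\kappa,K>0$ such that the functions
\[
H=E+2+\Lambda\big(h+\norm h_\infty\big),\qquad m=\Phi(H)
\]
satisfy $m\asymp\Phi(E)$ and
\begin{equation}\label{eq:Lyap}
\EE\,m(Z_1^z)\le m(z)-\kappa\,\Phi'(H(z))+K\qquad\text{for all }z\in\R^{2d}.
\end{equation}
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:Lyap}}]
For any $\Lambda>0$ the difference $H-E$ is positive and bounded, so $m\asymp\Phi(E)$ by \eqref{eq:ratio}.

\step{Step 1: Choice of $\Lambda$}
By \eqref{eq:adm}, there is $\eps\in(0,1)$ such that the continuous function $(d+\sigma)/q-1+\wangle v^{-2}$ is at most $-2\eps$ outside a ball. Taking $\Lambda$ large enough to handle this ball, we get
\begin{equation}\label{eq:Lambda}
d+\sigma-q+q\wangle v^{-2}-\Lambda\wangle v^{-3}\le-2\eps q\qquad\text{on }\R^d.
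\end{equation}

\step{Step 2: A supersolution}
From \eqref{eq:LE}, Lemma~\ref{lem:h} and $\max(1,\abs b)\le q$ we obtain
\[
\cL^*H\le d-q+q\wangle v^{-2}-\Lambda\wangle v^{-3}+o(1)\,q,\qquad
\abs{\gradv H}^2\le\big(\abs v+o(1)\big)^2\le\big(1+o(1)\big)\wangle v^2.
\]
For $t\in[0,1]$ let $H_t=H-\eps(1-t)$, so that $H_t\ge E+1\ge\wangle v^2/2$. The chain rule, \eqref{eq:adm}, \eqref{eq:Lambda} and the boundedness of $\sigma/q$ give
\begin{align*}
\frac{(\partial_t+\cL^*)\Phi(H_t)}{\Phi'(H_t)}
&=\eps+\cL^*H+\frac{\Phi''(H_t)}{\Phi'(H_t)}\abs{\gradv H}^2\\
&\le\eps+\cL^*H+\big(1+o(1)\big)\sigma\ \le\ \big(-\eps+o(1)\big)\,q.
\end{align*}
The right-hand side is negative outside a compact set. By continuity there is therefore $K>0$ such that $(\partial_t+\cL^*)\Phi(H_t)\le K$ on $[0,1]\times\R^{2d}$.

\step{Step 3: Integration in time}
By It\^o's formula, $\Phi(H_t(Z^z_t))-Kt$ is a local supermartingale on $[0,1]$. It is bounded below, so Fatou's lemma gives
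\[
\EE\,m(Z_1^z)\le\Phi(H(z)-\eps)+K.
\]
Let $\kappa=\eps e^{-\rho(1)}$. Using \eqref{eq:ratio}, $1-e^{-y}\ge ye^{-y}$ and $\eps\rho(H)\le\rho(1)$, we conclude with
\[
\Phi(H-\eps)\le e^{-\eps\rho(H)}\Phi(H)\le\big(1-\kappa\rho(H)\big)\Phi(H)=m-\kappa\Phi'(H).\qedhere
\]
\end{proof}

\subsection{Exponential and polynomial weights}

\begin{lemma}\label{lem:profiles}
The following profiles are admissible:
\begin{enumerate}
\item $\Phi(s)=e^{\delta s^\theta}$ with $0<\delta<1$ and $0<\theta\le\min(1,\frac\beta2)$, in case \eqref{eq:Mexp};
\item $\Phi(s)=s^k$, with $k>1$ in case \eqref{eq:Mexp} and with $1<k<1+\frac\gamma2$ in case \eqref{eq:Mpoly}.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:profiles}}]
These functions are profiles, with $\rho(s)=\delta\theta s^{\theta-1}$ and $\rho(s)=k/s$ respectively. Let $s\ge\wangle v^2/2$. In the first case, since $\theta2^{1-\theta}\le\theta(2-\theta)\le1$,
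\[
\wangle v^2\frac{\Phi''(s)}{\Phi'(s)}\le\delta\theta s^{\theta-1}\wangle v^2\le\delta\theta2^{1-\theta}\wangle v^{2\theta}\le\delta\,q(v).
\]
We take $\sigma=\delta q$, and the limit in \eqref{eq:adm} is $\delta<1$. In the second case $\Phi''/\Phi'=(k-1)/s$, so we take $\sigma=2(k-1)$. The limit is $0$ for \eqref{eq:Mexp}, and $(d+2k-2)/(d+\gamma)<1$ for \eqref{eq:Mpoly}.
\end{proof}

\section{On the positivity condition}\label{sec:pos}

\begin{prop}\label{prop:pos}
For $t>0$, the measure $S(t)\delta_z$ has a density $p_t(z,\cdot)$, where $p_t\colon\R^{2d}\times\R^{2d}\to(0,\infty]$ is lower semicontinuous. In particular, $p_t$ is bounded below by a positive constant on every compact set.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:pos}}]
We compare $Z^z$ with the Kolmogorov process
\[
Y^z_s=R_sz+Y^0_s,\qquad R_s(x,v)=(x+sv,v),\qquad Y^0_s=\sqrt2\,\Big(\int_0^sW_r\dd r,\ W_s\Big),
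\]
whose generator is $\cL_0^*=v\cdot\gradx+\Delta_v$. Observe that
\[
\cL^*=\cL_0^*+2\gradv\Psi\cdot\gradv,\qquad\text{where}\quad\Psi(x,v)=\tfrac12\big(\log\M(v)-v\cdot\gradx V(x)\big).
\]

\step{Step 1: Removing the force}
For every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:Girsanov}
\EE\,\varphi(Z^z_t)=\EE\Big[\varphi(Y^z_t)\exp\Big(\sqrt2\int_0^t\gradv\Psi(Y^z_s)\cdot\mathrm dW_s-\int_0^t\abs{\gradv\Psi(Y^z_s)}^2\dd s\Big)\Big].
\end{equation}
Indeed, apply Girsanov's theorem to a bounded Lipschitz drift equal to $2\gradv\Psi$ on the ball of radius $n$. This gives \eqref{eq:Girsanov} with both expectations restricted to the paths that stay in the ball up to time $t$. Neither process explodes, so we may let $n\to\infty$ by monotone convergence.

By It\^o's formula for $\Psi(Y^z_s)$, the exponential in \eqref{eq:Girsanov} equals $\cD(Y^z)$, where
\[
\cD(y)=\exp\Big(\Psi(y_t)-\Psi(y_0)-\int_0^t\big(\cL_0^*\Psi+\abs{\gradv\Psi}^2\big)(y_s)\dd s\Big).
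\]
The function $\cD$ is positive and continuous on the space $C([0,t];\R^{2d})$ of paths.

\step{Step 2: Fixing the endpoint}
The Gaussian vector $Y^0_t$ has the invertible covariance matrix $\Sigma=\big(\begin{smallmatrix}2t^3/3&t^2\\t^2&2t\end{smallmatrix}\big)\otimes I_d$, so it has a positive continuous density $\mathsf n$. Set
\[
\Gamma_s=\EE\big[Y^0_s\,(Y^0_t)^{\top}\big]\Sigma^{-1},\qquad\xi_s=Y^0_s-\Gamma_sY^0_t,\qquad0\le s\le t.
\]
The continuous process $\xi$ and the vector $Y^0_t$ are jointly Gaussian and uncorrelated, hence independent. Insert $Y^z_s=R_sz+\xi_s+\Gamma_sY^0_t$ into $\EE[\varphi(Y^z_t)\cD(Y^z)]$, and integrate over the value $z'-R_tz$ of $Y^0_t$. We find $\EE\,\varphi(Z^z_t)=\int\varphi(z')p_t(z,z')\dd z'$ with
\[
p_t(z,z')=\mathsf n(z'-R_tz)\ \EE\,\cD\big(s\mapsto R_sz+\xi_s+\Gamma_s(z'-R_tz)\big).
\]
For each realisation of $\xi$, the quantity under the expectation is positive and continuous in $(z,z')$. Thus $p_t$ is positive, and it is lower semicontinuous by Fatou's lemma.
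\end{proof}

\section{Proofs of Theorem \ref{thm:EXP} and Theorem \ref{thm:POLY}}\label{sec:proofs}

Let $\Phi$ be an admissible profile. Propositions~\ref{prop:Lyap} and~\ref{prop:pos} give Hypotheses~\ref{hyp:Lyap} and~\ref{hyp:pos} of the appendix, the second with $\nu$ a small multiple of Lebesgue measure on the unit ball. By Theorem~\ref{thm:Harris} there is a unique normalised steady state $G$, which is a probability measure and, being unique, does not depend on $\Phi$. Since $G=S(1)G$, it has the positive density $\int p_1(z,\cdot)\dd G(z)$. The same theorem, applied to $g=f_0-\mass G$, and the relation $m\asymp\Phi(E)$ yield
\begin{equation}\label{eq:general}
G\in\sfL^1(\Phi'(H)),\qquad
\norm[\big]{f(t)-\mass G}_{\sfL^1}\lesssim\frac{1}{\Phi(1+ct)}\,\norm[\big]{f_0-\mass G}_{\sfL^1(\Phi(E))}
\end{equation}
for some $c>0$. It remains to insert the profiles of Lemma~\ref{lem:profiles}.

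\step{Proof of Theorem \ref{thm:EXP}}
For $\Phi(s)=e^{\delta s^\theta}$ we have $\Phi(1+ct)\ge e^{\lambda t^\theta}$ with $\lambda=\delta c^\theta$, which gives (2). For $\Phi(s)=e^{\delta's^{\theta_*}}$ with $\delta<\delta'<1$ we have $\Phi'(H)\gtrsim e^{\delta H^{\theta_*}}\ge e^{\delta E^{\theta_*}}$, which gives (1).\qed

\step{Proof of Theorem \ref{thm:POLY} and Proposition \ref{prop:side}}
For $\Phi(s)=s^k$, the estimate in \eqref{eq:general} is \eqref{eq:polyrate}. Moreover $\Phi'(H)\ge E^{k-1}$, and in case \eqref{eq:Mpoly} the exponent $k-1$ is arbitrary in $(0,\frac\gamma2)$.\qed

\appendix
\section{The Harris theorem and its proof}\label{sec:Harris}

Here $S(t)$ is any semigroup of Markov kernels on $\R^N$, acting on finite signed measures, and $S=S(1)$. We write $\norm g_w=\int w\dd\abs g$ for a weight $w$, and $\norm g$ for the total variation norm, which corresponds to $w=1$. The operators $S(t)$ preserve mass and do not increase $\norm\cdot$. Profiles were defined at the start of Section~\ref{sec:Lyap}.

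\begin{hypothesis}[Lyapunov]\label{hyp:Lyap}
There are a profile $\Phi$, a continuous function $H\colon\R^N\to[1,\infty)$ tending to infinity at infinity, and $\kappa,K>0$, such that $m=\Phi(H)$ satisfies
\[
\norm{S\delta_z}_m\le m(z)-\kappa\Phi'(H(z))+K\qquad\text{for all }z.
\]
\end{hypothesis}

\begin{hypothesis}[Positivity]\label{hyp:pos}
For each compact set $\cC$ there is a non-zero measure $\nu\ge0$ such that $S\delta_z\ge\nu$ for all $z\in\cC$.
\end{hypothesis}

\begin{thm}\label{thm:Harris}
Under these hypotheses, the semigroup has a unique fixed point $G$ of mass one. It is a probability measure and $\int\Phi'(H)\dd G<\infty$. Moreover, there is $c>0$ such that
\[
\norm{S(t)g}\lesssim\frac{\norm g_m}{\Phi(1+ct)}\qquad\text{for all $t\ge0$ and all $g$ of zero mass}.
\]
\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Harris}}]
Call \emph{dipole} a measure $\delta_z-\delta_{z'}$ with $z\neq z'$. Every $g\ne0$ of zero mass is a superposition of dipoles without cancellation: if $\pi=g_+\otimes g_-/\norm{g_+}$, then for every weight $w$,
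\begin{equation}\label{eq:dipoles}
g=\int(\delta_z-\delta_{z'})\dd\pi(z,z'),\qquad\norm g_w=\int\norm{\delta_z-\delta_{z'}}_w\dd\pi(z,z').
\end{equation}
By the triangle inequality, each of the estimates \eqref{eq:onestep} and \eqref{eq:induction} below holds for all measures of zero mass as soon as it holds for dipoles.

\step{Step 1: One time step}
Let $\omega=\frac\kappa2\Phi'(H)$. This function is positive, continuous and tends to infinity, so $\inf\omega>0$ and $\cC=\{\omega\le2K\}$ is compact. Take $\nu$ from Hypothesis~\ref{hyp:pos}, and set $A=K/\norm\nu$ and $\tilde m=m+A$. We claim that, for $g$ of zero mass,
\begin{equation}\label{eq:onestep}
\norm{Sg}_{\tilde m}+\norm g_\omega\le\norm g_{\tilde m}.
\end{equation}
For a dipole $g=\delta_z-\delta_{z'}$, Hypothesis~\ref{hyp:Lyap} gives
\[
\norm{Sg}_{\tilde m}\le\norm{S\delta_z}_m+\norm{S\delta_{z'}}_m+A\norm{Sg}
\le\norm g_{\tilde m}-2\norm g_\omega+2K-A\big(2-\norm{Sg}\big).
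\]
If $z$ and $z'$ both lie in $\cC$, then $\norm{Sg}\le\norm{S\delta_z-\nu}+\norm{S\delta_{z'}-\nu}=2-2\norm\nu$, and the last term absorbs $2K$. Otherwise $\norm g_\omega\ge2K$, while $\norm{Sg}\le2$. In both cases \eqref{eq:onestep} follows.

\step{Step 2: The rate}
Let $c=\kappa/(2+2A)$. Since $m\ge1$, we have $\tilde m\le(1+A)m$, and hence $\omega\ge c\rho(H)\tilde m$. Let $r_n=\Phi(1+cn)$ and $L=e^{c\rho(1)}$. By \eqref{eq:ratio},
\[
\frac{r_{n+1}}{r_n}\le e^{c\rho(1+cn)}\le L.
\]
We prove by induction on $n$ that
\begin{equation}\label{eq:induction}
\norm{S^ng}\le\frac{2L}{r_n}\norm g_{\tilde m}\qquad\text{for all $g$ of zero mass}.
\end{equation}
This is clear for $n=0$, because $\tilde m\ge r_0$. Assume it for $n$, and let $g=\delta_z-\delta_{z'}$ be a dipole. If $H(z)$ or $H(z')$ is at least $1+cn$, then $\norm g_{\tilde m}\ge r_n$ and the trivial bound suffices:
\[
\norm{S^{n+1}g}\le2\le\frac2{r_n}\norm g_{\tilde m}\le\frac{2L}{r_{n+1}}\norm g_{\tilde m}.
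\]
If not, then $\norm g_\omega\ge c\rho(1+cn)\norm g_{\tilde m}$ because $\rho$ is non-increasing, and \eqref{eq:onestep} becomes a contraction:
\[
\norm{Sg}_{\tilde m}\le\big(1-c\rho(1+cn)\big)\norm g_{\tilde m}\le\frac{r_n}{r_{n+1}}\norm g_{\tilde m}.
\]
The induction hypothesis, applied to $Sg$, then gives the bound at rank $n+1$. This proves \eqref{eq:induction}. The estimate of the theorem follows, since $\norm{S(t)g}\le\norm{S^ng}$ and $\Phi(1+ct)\le Lr_n$ for $n\le t<n+1$.

\step{Step 3: The steady state}
The measure $g=S\delta_0-\delta_0$ has zero mass, and $\norm g_{\tilde m}<\infty$ by Hypothesis~\ref{hyp:Lyap}. Summing \eqref{eq:onestep} along its iterates gives
\[
\sum_{n\ge0}\norm{S^{n+1}\delta_0-S^n\delta_0}_\omega\le\norm g_{\tilde m}<\infty.
\]
Thus $S^n\delta_0$ converges, for $\norm\cdot_\omega$ and so in total variation, to a probability measure $G$ with $SG=G$ and $\norm G_\omega<\infty$. By \eqref{eq:dipoles}, \eqref{eq:induction} and dominated convergence, $\norm{S^ng}\to0$ for every $g$ of zero mass, with no moment assumption. Hence $G$ is the only fixed point of $S$ of mass one. As $S(t)G$ is also such a fixed point, $S(t)G=G$ for all $t\ge0$.
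\end{proof}

\end{document}
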